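# An energy proof of the attractor and convergence theorem for the Cahn–Hilliard equation on conic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes and Roidos proved that the Cahn–Hilliard flow on a conic manifold of dimension two or three has a global attractor, and that every solution converges, in Mellin–Sobolev norms of all orders. We give a short proof. One differential inequality, $y'\le -cy^{3/2}$, bounds all time derivatives in $H^1$. The elliptic estimate for the Laplacian then gives all spatial regularity and compactness. The resulting bounds do not depend on the initial datum.

## 1. Introduction

### Setting

Let $\mathbb B$ be a compact connected manifold of dimension $d\in\{2,3\}$, with possibly disconnected boundary. Its interior $\mathbb B^\circ$ carries a Riemannian metric that equals $dx^2+x^2h(x)$ on a collar $[0,1)\times\partial\mathbb B$. Here $h(x)$, $0\le x<1$, is a smooth family of metrics on $\partial\mathbb B$. Let $\lambda_1<0$ be the largest nonzero eigenvalue of $\Delta_{h(0)}$, and fix $\gamma$ with

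$$
\frac{d-4}{2}<\gamma<\min\Big\{-1+\sqrt{\big(\tfrac{d-2}{2}\big)^2-\lambda_1},\ \frac{d-4}{4}\Big\}. \tag{1}
$$

All functions are real valued. Let $\omega(x)$ be a smooth cut-off, supported in the collar and equal to $1$ near $x=0$. Let $\mathbb R_\omega$ be the span of its restrictions to the components of the collar. The Mellin–Sobolev space $\mathcal H^{s,\rho}$ consists of the $v\in H^s_{\rm loc}(\mathbb B^\circ)$ for which $x^{d/2-\rho}\omega v$, written in the variables $(-\log x,y)$, lies in $H^s(\mathbb R\times\partial\mathbb B)$. For $s\ge0$ put

$$
X^s=\mathcal H^{s,\gamma},\qquad Y^s=\mathcal H^{s+2,\gamma+2}\oplus\mathbb R_\omega,\qquad Z^s=\{v\in Y^s:\Delta v\in Y^s\}.
$$

Let $Y^s_0$ be the subspace of functions in $Y^s$ with mean zero. In the notation of [8], $Y^s_0=X^s_{1,0}$ and $Z^s=\mathcal D(\Delta_s^2)$. We give $Z^s$ the complete norm $\|v\|_{Y^s}+\|\Delta v\|_{Y^s}$, which is equivalent to the graph norm by the open mapping theorem.

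We write the Cahn–Hilliard equation as

$$
\partial_tu=\Delta\mu,\qquad \mu=-\Delta u+f(u),\qquad f(u)=u^3-u. \tag{2}
$$

Its semiflow $T(t)v=u(t)$ is defined by the following earlier result.

**Well-posedness** ([7, Theorem 1.1] with $p=q=2$). *For $v\in Y^s$ there is a unique solution with $u(0)=v$ that lies in $H^1(0,t_0;X^s)\cap L^2(0,t_0;Z^s)$ for all $t_0>0$. It satisfies*

$$
u\in C([0,\infty);Y^s)\cap C^\infty((0,\infty);Z^r)\qquad\text{for all } r\ge0. \tag{3}
$$

This is also the starting point of [8]. It gives no bound that is uniform in time or in the datum.

A *global attractor* is a compact set $\mathcal A$ that attracts bounded sets and satisfies $T(t)\mathcal A=\mathcal A$ for all $t\ge0$. We reprove the main theorem of [8].

**Theorem 1** (Lopes–Roidos). *Let $s\ge0$.*

*(i) The semiflow on $Y^s_0$ has a global attractor $\mathcal A\subset\bigcap_rZ^r$, independent of $s$. If $B\subset Y^s_0$ is bounded and $r\ge0$, then $T(t)B$ is bounded in $Z^r$ for large $t$, and*

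$$
\lim_{t\to\infty}\ \sup_{v\in B}\ \inf_{a\in\mathcal A}\|T(t)v-a\|_{Z^r}=0 .
$$

*(ii) For each $v\in Y^0_0$ there is an equilibrium $u_\infty\in\bigcap_rZ^r$ such that $T(t)v\to u_\infty$ in every $Z^r$.*

Connectedness of $\mathbb B$ is implicit in [8], which uses the Poincaré inequality. It is necessary for (i): otherwise the locally constant functions of mean zero form an unbounded set of equilibria.

### Previous work

Short-time existence is due to Roidos and Schrohe [9, 10]. Global existence and smoothing are due to Lopes and Roidos [7]. The only proof of Theorem 1 that I know is the one in [8], which is also the source cited in Schrohe's survey [13, Theorem 23].

That proof starts from Temam's absorbing sets in $H^{-1}$ and $H^1$. It improves them by four rounds of variation-of-constants estimates in fractional power spaces. To identify those spaces it needs bounded imaginary powers of the Laplacian and bi-Laplacian, the description of $Z^s$ by asymptotics at the tips, and complex interpolation of these domains. It concludes with an abstract attractor theorem and an abstract Łojasiewicz–Simon theorem for functionals with Fredholm Hessian.

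### What is new

The proof below uses none of those tools. Its core is an elementary proof, in Sections 3 and 4, of a stronger regularity statement.

**Theorem 2.** *For all $\tau>0$, $r\ge0$ and integers $k\ge0$,*

$$
\sup_{v\in Y^0_0}\ \sup_{t\ge\tau}\ \|\partial_t^kT(t)v\|_{Z^r}<\infty .
$$

*Moreover, $T(\tau)Y^0_0$ is relatively compact in $Z^r$.*

The attractor is then just an intersection of nested compact sets. We obtain Theorem 1(i) for every set $B$, bounded or not.

The idea is that differentiation in time does not interact with the conical tips. We therefore estimate only time derivatives, by integration by parts, and then read (2) as two Poisson equations.

The underlying devices are classical. Trading time derivatives for space derivatives is the usual route to parabolic regularity [3, §7.1]. Lemma 4 is a form of Ghidaglia's lemma [17, Chapter III]. Section 6 follows Simon [16], Jendoubi [4], Rybka–Hoffmann [12] and Chill–Fašangová–Prüss [1]. We give that argument in full, starting from Łojasiewicz's inequality in $\mathbb R^m$.

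## 2. Preliminaries

We write $(v,w)=\int_{\mathbb B}vw$, $\|\cdot\|$ for the $L^2$ norm, and $\bar v$ for the mean of $v$. Let $H^1=\{v\in L^2:\nabla v\in L^2\}$. We use two standard facts about Mellin–Sobolev spaces.

**(F1) Embeddings.** $Y^s$ is a Banach algebra, up to an equivalent norm. It embeds continuously in $L^\infty$ and in $X^{s+2}$, and compactly in $X^s$. The subspace $C_c^\infty(\mathbb B^\circ)\oplus\mathbb R_\omega$ is dense in $Y^s$, and $\Delta:Y^s\to X^s$ is bounded.

These are the usual Sobolev theorems on the cylinder $\mathbb R\times\partial\mathbb B$, given that $s+2>d/2$ and $\gamma<d/2<\gamma+2$. See [11, Lemma 3.2] and [15, Theorem 2.1.53]. Since $-1<\gamma<0$, comparing weights also gives

$$
Y^0\hookrightarrow H^1,\qquad L^2\hookrightarrow X^0\hookrightarrow L^1 .
$$

**(F2) Elliptic estimate.** For $v\in Y^s$,

$$
\|v\|_{Y^s}\le C_s\big(\|v\|_{X^s}+\|\Delta v\|_{X^s}\big).
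$$

This says only that $\Delta$ with domain $Y^s$ is closed in $X^s$. Indeed, by (1) the conormal symbol $z^2-(d-2)z+\Delta_{h(0)}$ is invertible on the line $\operatorname{Re}z=\frac d2-\gamma-2$. So the closure of $\Delta|_{C_c^\infty}$ has domain $\mathcal H^{s+2,\gamma+2}$ [14, §3.1]. Adding the finite-dimensional space $\mathbb R_\omega$ keeps the operator closed.

**Lemma 3.** *(a) $H^1$ embeds continuously in $L^6$ and compactly in $L^2$. Also $\|v-\bar v\|\le C\|\nabla v\|$ for $v\in H^1$.*

*(b) For $v,w\in Y^0$ we have $(\Delta v,w)=-(\nabla v,\nabla w)$.*

*Proof.* (a) Let $U$ be a small coordinate ball in $\partial\mathbb B$, and let $\sigma$ be a diffeomorphism of $\overline U$ onto a small closed cap in $S^{d-1}$. The map $(x,y)\mapsto x\sigma(y)$ sends $(0,\frac12)\times U$ onto a bounded convex domain in $\mathbb R^d$. Under this map the conic and Euclidean metrics are uniformly equivalent.

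Finitely many such sets and interior coordinate balls cover $\mathbb B^\circ$. Apply the Euclidean Sobolev and Rellich theorems on each of them. The Poincaré inequality follows as usual from the compact embedding and connectedness.

(b) By (F1), both sides are continuous on $Y^0\times Y^0$. On the dense subspace $C_c^\infty\oplus\mathbb R_\omega$, the field $w\nabla v$ has compact support in $\mathbb B^\circ$, so the divergence theorem applies. ∎

Taking $w=1$ in (b) shows that (2) conserves the mean. Hence $T(t)Y^s_0\subset Y^s_0$.

**Lemma 4.** *Let $c,M>0$. Suppose that $y\in C^1(\tau,\infty)$ satisfies $y'\le-cy^{3/2}$ wherever $y\ge M$. Then*

$$
y(t)\le\max\{M,\ 4c^{-2}(t-\tau)^{-2}\}.
$$

*Proof.* Once $y\le M$, it stays so. Thus if $y(t)>M$, then $y>M$ on $(\tau,t]$. There $(y^{-1/2})'\ge c/2$, and integration gives the bound. ∎

## 3. Bounds for all time derivatives

Let $u$ be a solution with datum in $Y^0_0$. Call a quantity *universally bounded* if, for each $\tau>0$, it is bounded on $t\ge\tau$ by a constant independent of the solution. In Sections 3 and 4, no constant depends on the solution.

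For $t>0$ and $k\ge 0$ put

$$
u_k=\partial_t^ku,\quad \mu_k=\partial_t^k\mu,\quad f_k=\partial_t^k\big(f(u)\big),\qquad a_k=\|\nabla u_k\|,\quad b_k=\|\nabla\mu_k\| .
$$

By (3) and (F1), the functions $u_k,\mu_k,f_k$ are smooth in $t$ with values in every $Y^s$. They satisfy

$$
\Delta\mu_k=u_{k+1},\qquad \Delta u_k=f_k-\mu_k. \tag{4}
$$

So by Lemma 3(b), for all $w\in Y^0$,

$$
(u_{k+1},w)=-(\nabla\mu_k,\nabla w),\qquad (\mu_k,w)=(\nabla u_k,\nabla w)+(f_k,w). \tag{5}
$$

Each $u_k$ has mean zero. Lemma 3(a) and Hölder's inequality therefore give

$$
\|u_k\|\le Ca_k,\qquad \|u_iu_ju_l\|\le Ca_ia_ja_l. \tag{6}
$$

**Proposition 5.** *All $a_k$ and $b_k$ are universally bounded.*

*Proof.* **Step 1: the energy.** Let

$$
E(v)=\int_{\mathbb B}\Big(\tfrac12|\nabla v|^2+\tfrac14(v^2-1)^2\Big).
$$

By (5),

$$
\frac{d}{dt}E(u)=(\mu,u_1)=-b_0^2. \tag{7}
$$

By (5), the identity $\bar u=0$, and the inequalities of Poincaré and Young,

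$$
2E(u)+\tfrac12\int(u^4-1)=(\mu,u)=(\mu-\bar\mu,u)\le Cb_0\|u\|_{L^4}\le\tfrac12\int u^4+Cb_0^{4/3}.
$$

Thus $E(u)\le C(1+b_0^{4/3})$. By (7), Lemma 4 applies to $y=E(u)$. Hence $a_0$ is universally bounded.

**Step 2: two inequalities.** For $k\ge1$ write $f_k=(3u^2-1)u_k+R_k$. By Leibniz's rule, $R_k$ is a linear combination of products $u_iu_ju_l$ with $i+j+l=k$ and $i,j,l<k$. In particular $R_1=0$.

Let $k\ge0$. Using (5) and dropping the term $-3\int u^2u_{k+1}^2$, we get

$$
\begin{aligned}
\frac12\frac{d}{dt}b_k^2&=-(u_{k+1},\mu_{k+1})=-a_{k+1}^2-(f_{k+1},u_{k+1})\\
&\le-a_{k+1}^2+\|u_{k+1}\|^2+C\|R_{k+1}\|\,a_{k+1}.
\end{aligned}
$$

Also $\|u_{k+1}\|^2\le b_ka_{k+1}$ by (5). Young's inequality now gives

$$
\frac{d}{dt}b_k^2+a_{k+1}^2\le C\big(b_k^2+\|R_{k+1}\|^2\big). \tag{8}
$$

The second inequality follows directly from (5) and (6):

$$
b_k^2=-(u_{k+1},\mu_k)\le C\big(a_k+\|f_k\|\big)\,a_{k+1}. \tag{9}
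$$

**Step 3: induction.** Fix $k\ge0$, and assume that $a_j$ and $b_j$ are universally bounded for $j<k$. Fix $\tau>0$ and work on $t>\tau$, with constants depending on $k$ and $\tau$. We claim that

$$
a_k^2\le C(1+b_k),\qquad \|f_k\|\le C(1+a_k),\qquad \|R_{k+1}\|\le C(1+a_k^2). \tag{10}
$$

For $k=0$ this follows from Step 1 and (6).

Let $k\ge1$. The first bound follows from (8) with $k-1$ in place of $k$, because $|\frac{d}{dt}b_{k-1}^2|\le2b_{k-1}b_k$, while $b_{k-1}$ and $\|R_k\|$ are bounded. The other two follow from (6). Indeed, $u_k$ occurs at most once in each term of $f_k$ and at most twice in each term of $R_{k+1}$, and all other factors have index less than $k$.

At times when $b_k\ge1$, (10) gives $a_k+\|f_k\|\le Cb_k^{1/2}$ and $\|R_{k+1}\|\le Cb_k$. Then (9) gives $a_{k+1}^2\ge cb_k^3$, and (8) becomes

$$
\frac{d}{dt}b_k^2\le-c\,b_k^3+Cb_k^2 .
$$

For large $b_k$ the right side is at most $-\frac c2b_k^3$. So Lemma 4 applies to $y=b_k^2$ and bounds $b_k$ on $t\ge2\tau$. By (10), $a_k$ is bounded there too. Since $\tau$ is arbitrary, the induction is complete. ∎

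## 4. Proof of Theorem 2

Consider the statement

$$
(\mathrm S_s):\quad\text{for every }k,\text{ the }X^s\text{ norms of }u_k,\ \mu_k,\ f_k\text{ are universally bounded.}
$$

By Proposition 5 and (6), $u_k$ and $f_k$ are universally bounded in $L^2$. So is $\mu_k$, by Poincaré's inequality, since (5) with $w=1$ gives $\bar\mu_k=\bar f_k$. As $L^2\hookrightarrow X^0$, this proves $(\mathrm S_0)$.

Assume $(\mathrm S_s)$. By (4) and (F2), all $u_k$ and $\mu_k$ are universally bounded in $Y^s$. So are all $f_k$, because $Y^s$ is an algebra. Since $Y^s\hookrightarrow X^{s+2}$, we obtain $(\mathrm S_{s+2})$.

Thus $u_k,\mu_k,f_k$ are universally bounded in every $Y^s$, and so is $\Delta u_k=f_k-\mu_k$. This is the asserted bound in $Z^s$.

For compactness, take any sequence of solutions and evaluate them at time $\tau$. The values of $u,u_1,\mu,f(u)$ are bounded in $Y^s$, so along a subsequence all four converge in $X^s$. Applying (4) and (F2) to differences shows that $u$ and $\mu$ converge in $Y^s$. Then $f(u)$ converges in the algebra $Y^s$, and so does $\Delta u=f(u)-\mu$. Hence $u$ converges in $Z^s$. ∎

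## 5. Proof of Theorem 1(i)

We first check that $T(t)$ is $L^2$-continuous on bounded subsets of $Y^0_0$. Let $u,\tilde u$ be solutions starting in such a set, and let $w=u-\tilde u$. By (7), both solutions stay bounded in $H^1$. So Lemma 3 gives

$$
\|f(u)-f(\tilde u)\|^2\le C\|\nabla w\|^2\le C\|w\|\,\|\Delta w\|,
$$

and therefore

$$
\frac{d}{dt}\|w\|^2=2\big(\Delta w,\,-\Delta w+f(u)-f(\tilde u)\big)\le-\|\Delta w\|^2+C\|w\|\,\|\Delta w\|\le C\|w\|^2 .
$$

Gronwall's inequality gives the continuity.

For $t>0$ let $K_t$ be the closure of $T(t)Y^0_0$ in $L^2$. By Theorem 2, the closure of this set in any $Z^r$ is compact, hence closed in $L^2$, hence equal to $K_t$. The sets $K_t$ decrease in $t$. So

$$
\mathcal A=\bigcap_{t>0}K_t
$$

is nonempty and compact in every $Z^r$, and its elements have mean zero.

*Invariance.* Continuity and compactness give $T(t)K_\tau=K_{t+\tau}$. Hence $T(t)\mathcal A\subset\mathcal A$. Conversely, let $a\in\mathcal A$. The sets $\{v\in K_\tau:T(t)v=a\}$ are nonempty, compact and decreasing in $\tau$. A point in their intersection is a preimage of $a$ in $\mathcal A$.

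*Attraction.* For $\varepsilon>0$, the compact sets $\{v\in K_t:\operatorname{dist}_{Z^r}(v,\mathcal A)\ge\varepsilon\}$ decrease and have empty intersection. So they are empty for large $t$. This proves

$$
\lim_{t\to\infty}\ \sup_{v\in Y^0_0}\operatorname{dist}_{Z^r}(T(t)v,\mathcal A)=0 .
$$

Since $Z^s\hookrightarrow Y^s\hookrightarrow Y^0$, the same set $\mathcal A$ is the global attractor in every $Y^s_0$. Finally, $T(t)B\subset K_t$ is bounded in $Z^r$ for every $t>0$ and every $B\subset Y^s_0$. ∎

## 6. Proof of Theorem 1(ii)

We use Łojasiewicz's inequality [5, 6]: *if $G$ is real analytic near $p_0\in\mathbb R^m$, then there are $\theta\in(0,\frac12]$ and $C$ such that $|G(p)-G(p_0)|^{1-\theta}\le C|G'(p)|$ near $p_0$.*

Let $V$ be the closure of $Y^0_0$ in $H^1$, with the Hilbert norm $\|v\|_V=\|\nabla v\|$. By Lemma 3(a), $E$ is a continuous polynomial on $V$. By the same lemma, the injective operator $J:V\to V^*$ given by $\langle Jv,w\rangle=(v,w)$ is compact.

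**Lemma 6.** *For each $\varphi\in V$ there are $\theta\in(0,\frac12]$ and $C$ such that*

$$
|E(v)-E(\varphi)|^{1-\theta}\le C\|E'(v)\|_{V^*}\qquad\text{for all }v\text{ near }\varphi\text{ in }V.
$$

*Proof.* If $E'(\varphi)\ne0$, this follows from continuity. So assume $E'(\varphi)=0$.

Choose a finite-rank operator $P:V\to V^*$ within distance $\frac12$ of $J$ in operator norm, and put $N=E'+P$. For $z\in V$,

$$
\langle N'(\varphi)z,z\rangle=\|z\|_V^2+3\int\varphi^2z^2+\langle(P-J)z,z\rangle\ge\tfrac12\|z\|_V^2 .
$$

So $N'(\varphi)$ is invertible by the Lax–Milgram lemma. By the analytic inverse function theorem [2, §15], $N$ has an analytic local inverse $\Psi$, with bounded derivative, on a ball around $N(\varphi)=P\varphi$.

For $v$ near $\varphi$ put $\delta=\|E'(v)\|_{V^*}\le1$ and $w=\Psi(Pv)$. Since $v=\Psi(Pv+E'(v))$, we have $\|v-w\|_V\le C\delta$. As $E'$ is Lipschitz on bounded sets, $\|E'\|_{V^*}\le C\delta$ on the segment from $v$ to $w$. Hence

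$$
|E(v)-E(w)|\le C\delta^2 .
$$

Let $G$ be the restriction of $E\circ\Psi$ to a neighbourhood of $P\varphi$ in the finite-dimensional range of $P$. It is analytic, and $|G'(Pv)|\le C\|E'(w)\|_{V^*}\le C\delta$. Łojasiewicz's inequality gives

$$
|E(w)-E(\varphi)|=|G(Pv)-G(P\varphi)|\le C\delta^{1/(1-\theta)} .
$$

Add the two estimates and use $\delta^2\le\delta^{1/(1-\theta)}$. ∎

Now let $u$ be a solution with datum in $Y^0_0$. By (5), Poincaré's inequality and the density of $Y^0_0$ in $V$,

$$
\|E'(u)\|_{V^*}\le Cb_0,\qquad \|\partial_tJu\|_{V^*}\le b_0. \tag{11}
$$

By (7), $E(u(t))$ decreases to a limit $E_\infty$. Put $e(t)=E(u(t))-E_\infty$.

For $t\ge1$ the orbit lies in $K_1$, which is compact in $V$. So its set $\Omega$ of limit points as $t\to\infty$ is compact in $V$, the orbit approaches $\Omega$, and $E=E_\infty$ on $\Omega$. Cover $\Omega$ by finitely many neighbourhoods from Lemma 6, centred at points of $\Omega$, and let $\theta$ be the smallest of their exponents. Since $e\to0$, (11) gives

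$$
e^{1-\theta}\le Cb_0\qquad\text{for large }t.
$$

If $e$ vanishes at some time, then $b_0=0$ afterwards, by (7). Otherwise, for large $t$,

$$
-\frac{d}{dt}\,e(t)^\theta=\theta\,e(t)^{\theta-1}b_0^2\ge c\,b_0 .
$$

In both cases $\int_1^\infty b_0\,dt<\infty$. So $Ju(t)$ converges in $V^*$, by (11).

The set $K_1$ is compact in each $Z^r$, and $J$ is continuous and injective on it. Hence $J$ maps it homeomorphically onto a closed subset of $V^*$. Therefore $u(t)$ converges in every $Z^r$ to a single $u_\infty\in K_1\subset\bigcap_rZ^r$.

Finally, $\mu(t)\to-\Delta u_\infty+f(u_\infty)$ in $Y^0\hookrightarrow H^1$. Since $b_0=\|\nabla\mu\|$ is integrable on $[1,\infty)$, this limit is constant. So $u_\infty$ is an equilibrium. ∎
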